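# An elementary proof that 2-ruling sets in low-arboricity graphs take O(log log n) rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumecker, Latypov, Maus and Uitto showed that a 2-ruling set of an $n$-vertex graph of arboricity $O(\log\log n)$ can be computed with high probability in $O(\log\log n)$ CONGEST rounds. We give a short, self-contained proof. One induction, valid in all graphs, replaces their use of two read-$k$ inequalities and the Harris–FKG inequality. The same bound also gives shattering, so no MIS algorithm is needed as a subroutine.

## 1. Introduction

A *2-ruling set* of a graph $G$ is an independent set $S$ such that every vertex is within distance 2 of $S$. We work in the CONGEST model. Vertices have distinct $O(\log n)$-bit identifiers and exchange $O(\log n)$-bit messages with their neighbours in synchronous rounds. They know an upper bound $n$ on the number of vertices and an integer upper bound $a\ge1$ on the arboricity $\alpha$. (Section 7 removes the need to know $a$.) The only property of arboricity that we use is that

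$$\text{every vertex set } X \text{ spans at most } a|X| \text{ edges.}\tag{1}$$

**Theorem.** *For every constant $c\ge1$, there is an $O(a+\log\log n)$-round CONGEST algorithm that computes a 2-ruling set with probability at least $1-n^{-c}$. In particular, $O(\log\log n)$ rounds suffice for arboricity $O(\log\log n)$.*

### Previous work

The second sentence is the main theorem (Theorem 1) of Baumecker, Latypov, Maus and Uitto [BLMU26]. Earlier, Kothapalli and Pemmaraju [KP12] computed 3-ruling sets in $O(\log^3\log n)$ rounds for constant arboricity. Baumecker, Maus and Uitto [BMU25] computed 2-ruling sets of trees in $O(\log\log n)$ rounds. Even on trees, $\Omega(\log\log n/\log\log\log n)$ rounds are necessary [BBKO22].

To my knowledge, the proof in [BLMU26] is the only known proof. It has three stages.

1. **Reduce the degree to polylog $n$.** The analysis fixes a low out-degree orientation and extracts an independent set of candidates. A read-$k$ Chernoff bound shows that many candidates beat their out-neighbours. The Harris–FKG inequality removes the resulting conditioning. A second read-$k$ inequality shows that some candidate also beats its in-neighbours. This builds on Pemmaraju and Riaz [PR16].
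2. **Shatter the remaining graph** with Ghaffari's MIS algorithm [Gha16]. This is a substantial black box, whose shattering analysis was recently repaired in [GHMN26].
3. **Solve the small components** by peeling and an $O(\Delta+\log^*n)$-round $(\Delta+1)$-colouring algorithm, which is another black box.

### What is new

The contribution is the proof, not the running time. There are two simplifications.

- **Sparsity is not needed to control dependencies.** We use Luby-style marking [Lub86] instead of random ranks. In *any* graph of maximum degree $d$, one marking step misses a given set $M$ with probability at most $e^{-|M|/(6d)}$ (Lemma 1). The proof is a short induction. Together with one edge count (Lemma 2), it replaces the whole analysis of stage 1.
- **No second randomized algorithm is needed.** Lemma 2 handles a set of vertices as easily as a single vertex, which is exactly what shattering requires. We can therefore keep running the same step until the degree is $O(a)$. The late phases need repetitions, but their total is bounded by a geometric series. This replaces stage 2.

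The deterministic finish is a known combination of standard tools. We include its proof, so that no result from the literature is assumed anywhere.

Several ideas are borrowed. The dichotomy between many low-degree neighbours and a large 2-neighbourhood appears in [KP12, BMU25, BLMU26]. Using one step for each case is from [BLMU26]. Setting aside vertices that miss a degree target is from [BEPS16, BMU25]. The counting in Lemma 3 is that of Beck [Bec91] and Alon [Alo91], with phase-by-phase conditioning as in [GHMN26].

## 2. One marking step hits every large set

**Lemma 1.** *Let $H$ be a graph of maximum degree at most $d$, where $d\ge1$ is real. Mark each vertex independently with probability $p=1/(3d)$. Call a marked vertex with no marked neighbour a* winner*. Then for every $M\subseteq V(H)$,*

$$\Pr[M\text{ contains no winner}]\le(1-p/2)^{|M|}\le e^{-|M|/(6d)}.$$

*Proof.* Put $z=1-p/2$. We use induction on $m=|M|$, for all $H$ simultaneously. The case $m=0$ is trivial. Otherwise fix $u\in M$. If $u$ is not a winner, then either $u$ is unmarked, or $u$ and some neighbour $w$ are both marked.

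Given that $u$ is unmarked, the winners of $H$ are the winners of $H-u$. By induction, $M$ then contains no winner with probability at most $z^{m-1}$.

Now fix a neighbour $w$ of $u$, and let $M'=M\setminus(N(u)\cup N(w))$. This set contains neither $u$, nor $w$, nor any of their neighbours. So whether it contains a winner is independent of the marks of $u$ and $w$. Also $m-2d\le|M'|<m$. By induction, given that $u$ and $w$ are marked, $M$ contains no winner with probability at most $z^{m-2d}$.

We have $dp^2=p/3$, and $z^{2d}\ge1-pd=2/3$ by Bernoulli's inequality. A union bound over these cases gives

$$\Pr[M\text{ contains no winner}]\le(1-p)z^{m-1}+dp^2z^{m-2d}\le(1-p)z^{m-1}+\tfrac p2\,z^{m-1}=z^m.\qquad\blacksquare$$

## 3. Two steps reduce the degree

The algorithm grows a set $S$, initially empty. A vertex is *covered* if it is within distance 2 of $S$ in $G$. We only ever add to $S$ an independent set of uncovered vertices, so $S$ stays independent.

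In Section 4 some vertices will be set aside as *frozen*. A vertex is *live* if it is neither covered nor frozen. In Sections 3 and 4, the *degree* of a vertex is its current number of live neighbours. The live set only shrinks, so degrees never increase.

The only randomized operation is the following.

> **Step$(d)$.** Each live vertex of degree at most $d$ marks itself with probability $1/(3d)$. Each marked vertex with no marked neighbour joins $S$.

This is the process of Lemma 1 on the subgraph induced by the participating vertices. It takes $O(1)$ rounds of one-bit messages, including the updates of coverage and degrees.

Call a vertex set *scattered* if no two of its vertices have a common live neighbour. A scattered set stays scattered.

**Lemma 2.** *Let $\Delta,D,K\ge1$. Suppose that all live vertices have degree at most $\Delta$, and let $U$ be scattered. Run Step$(\Delta)$ and then Step$(D)$. The probability that afterwards all vertices of $U$ are live and have degree greater than*

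$$\Delta'=K\left(D+\frac{2a\Delta}{D}\right)$$

*is at most $e^{-K|U|/6}$.*

*Proof.* Before the first step, let $W$ be the set of live neighbours of vertices of $U$. Let $B$ consist of $W$ and all live neighbours of vertices of $W$. A winner in $B$, in either step, covers a vertex of $U$ and so rules out the event.

If $|B|\ge K\Delta|U|$, apply Lemma 1 to $B$ in Step$(\Delta)$, in which all live vertices participate. This gives the bound.

Otherwise, by (1), the degrees of the vertices of $W$ sum to at most $2a|B|\le2aK\Delta|U|$. So at most $2aK\Delta|U|/D$ of them have degree greater than $D$, now or later.

Fix any outcome of the first step that leaves all of $U$ live with degree greater than $\Delta'$. For other outcomes the event is already impossible. Since $U$ is scattered, at least $\Delta'|U|$ vertices of $W$ are still live. Hence at least $KD|U|$ vertices of $W$ participate in Step$(D)$. Applying Lemma 1 to these vertices gives the bound. $\blacksquare$

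## 4. Iterating down to degree O(a)

With $\Delta=aK^4$ and $D=aK^2$, Lemma 2 has $\Delta'=3aK^3$. We therefore define

$$K_i=3\cdot2^{(4/3)^i},\qquad \Delta_i=aK_i^4,\qquad\text{so that}\qquad 3aK_i^3=\Delta_{i-1}\quad\text{and}\quad\Delta_0=1296a.$$

We also set

$$T=\lceil\log_{4/3}\log_2n\rceil,\qquad s=\lceil6(c+3)\ln n\rceil,\qquad\Lambda=as^4,\qquad L=48\ln\Lambda.$$

Since $n$ is only an upper bound, we may assume it is large enough that $1\le T\le s\le n$.

> **Randomized stage.** For $i=T,T-1,\dots,1$, run *phase $i$*:
>
> 1. Repeat $\lceil L/K_i\rceil$ times: Step$(\Delta_i)$, then Step$(aK_i^2)$.
> 2. Freeze all live vertices of degree greater than $\Delta_{i-1}$.

Throughout phase $i$, live vertices have degree at most $\Delta_i$. For $i=T$ this holds because $\Delta_T\ge n$, and afterwards freezing enforces it. At the end, live vertices have degree at most $\Delta_0$.

Since $(4/3)^i\ge1+i/3$, we have $\sum_{i\ge1}1/K_i\le\frac16\sum_{i\ge1}2^{-i/3}<1$. So there are at most $T+L$ repetitions in total, and the stage takes $O(\log a+\log\log n)$ rounds.

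**Lemma 3.** *Let $F$ be the set of all vertices that are ever frozen. With probability at least $1-n^{-c}$, every component of $G[F]$ has fewer than $\Lambda^3$ vertices.*

*Proof.* A vertex frozen in phase $i$ was live with degree greater than $\Delta_{i-1}$ after every repetition of that phase. Apply Lemma 2 to each repetition, conditioned on everything before it. For any history before phase $i$, and any set $U$ that is scattered at that time, this gives

$$\Pr[\text{all of }U\text{ is frozen in phase }i\mid\text{history}]\le e^{-\lceil L/K_i\rceil K_i|U|/6}\le e^{-\max(K_i,L)|U|/6}.\tag{2}$$

Call phase $i$ *early* if $K_i>s$, and *late* otherwise. Phase 1 is late.

*Early phases.* By (2) with $|U|=1$, the probability that any vertex is frozen in an early phase is at most $nTe^{-s/6}\le n^{-c-1}$.

*Late phases.* Fix the history before the first late phase, and let $H$ be the subgraph induced by the vertices that are live at that time. Its maximum degree is at most $as^4=\Lambda$. All distances below are measured in $H$.

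Call $U\subseteq V(H)$ a *witness* if

- $|U|=s$ and the vertices of $U$ have pairwise distance at least 3, and
- there is a tree on $U$ whose edges join vertices at distance exactly 3.

Every connected set $C\subseteq V(H)$ with $|C|\ge\Lambda^3$ contains a witness. To see this, start with one vertex of $C$ as $U$. While $|U|<s$, at most $s(1+\Lambda^2)<\Lambda^3$ vertices are within distance 2 of $U$, so some vertex of $C$ is not. Since $C$ is connected, some vertex of $C$ is at distance exactly 3 from $U$. Add it to $U$.

There are at most $n\Lambda^{6s}$ witnesses. Indeed, a tour around the tree gives a walk in $H$ of length $6(s-1)$, and taking every third vertex of this walk recovers $U$.

Fix a witness $U$, and assign a late phase to each of its vertices. There are at most $T^s\le\Lambda^s$ assignments. Every subset of $U$ is scattered throughout the late phases. So we may apply (2) in each phase, in order, to the vertices assigned to that phase. The probability that every vertex of $U$ is frozen in its assigned phase is therefore at most $e^{-Ls/6}=\Lambda^{-8s}$.

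Hence the probability that some witness is contained in $F$ is at most

$$n\Lambda^{6s}\cdot\Lambda^s\cdot\Lambda^{-8s}=n\Lambda^{-s}\le ne^{-s}\le n^{-c-1}.$$

If no vertex is frozen early, then $F\subseteq V(H)$. If in addition $F$ contains no witness, then all components of $G[F]$ have fewer than $\Lambda^3$ vertices. The total failure probability is at most $2n^{-c-1}\le n^{-c}$. $\blacksquare$

## 5. The deterministic finish

This section is not new. It combines the peeling of Barenboim and Elkin [BE10], Linial's colour reduction [Lin92] applied to out-neighbours as in [BE10], and the digit-by-digit ruling set construction [AGLP89, SEW13, KMW18]. The combination is also pointed out in [BLMU26].

**Lemma 4.** *Let $H$ be an induced subgraph of $G$. Suppose that $H$ has maximum degree at most $\Delta_0$, or that all its components have fewer than $\Lambda^3$ vertices. Then a 2-ruling set of $H$ can be computed deterministically in $O(a+\log\log n)$ CONGEST rounds.*

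*Proof.* **Orient.** For $\lceil3\log_2\Lambda\rceil$ rounds, peel off all vertices with at most $\Delta_0$ unpeeled neighbours in $H$. In the first case, the first round peels everything. In the second case, since $\Delta_0\ge4a$, (1) shows that each round peels at least half of what remains of each component. So again everything is peeled. Orient each edge away from the endpoint peeled first, breaking ties by identifier. All out-degrees are at most $\Delta_0$.

**Colour.** Suppose that $H$ is properly coloured with $3b$-bit strings, where $2^b>2\Delta_0$. Read the colour of $v$ as a polynomial $f_v$ of degree at most 2 over the field with $2^b$ elements. Two distinct such polynomials agree in at most two points. So in one round $v$ can choose $x_v$ with $f_v(x_v)\ne f_w(x_v)$ for all its out-neighbours $w$. The pairs $(x_v,f_v(x_v))$ form a proper colouring with $2b$-bit strings.

Let $q=2^{b_0}$ be the least power of two greater than $2\Delta_0$, so that $q=O(a)$ and $b_0\ge12$. Start with the identifiers as colours, and pad with zeros when necessary. While the colour length $\ell$ exceeds $3b_0$, apply the reduction with $b=\lceil\ell/3\rceil$. The new length is $2\lceil\ell/3\rceil\le3\ell/4$, so this takes $O(\log\log n)$ rounds. One more reduction, with $b=b_0$, gives a proper colouring by pairs $(x_v,y_v)\in\{1,\dots,q\}^2$.

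**Sweep twice.** For $j=1,\dots,q$, each vertex $v$ with $x_v=j$ joins a set $X$ unless a neighbour joined $X$ in an earlier round. Every vertex of $H$ is then in $X$ or adjacent to $X$. Adjacent vertices of $X$ have the same first coordinate, and hence different second coordinates.

Next, for $j=1,\dots,q$, each $v\in X$ with $y_v=j$ joins a set $Y$ unless a neighbour joined $Y$ in an earlier round. Then $Y$ is independent, and every vertex of $X$ is in $Y$ or adjacent to $Y$. So $Y$ is a 2-ruling set of $H$.

The total number of rounds is $O(\log\Lambda+\log\log n+q)=O(a+\log\log n)$. All messages have $O(\log n)$ bits, as we may assume $a\le n$. $\blacksquare$

## 6. Proof of the theorem

Run the randomized stage, and suppose that the conclusion of Lemma 3 holds. This happens with probability at least $1-n^{-c}$.

The live vertices induce a graph of maximum degree at most $\Delta_0$. Apply Lemma 4 to it and add the output to $S$.

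The vertices that are still uncovered all lie in $F$, so they induce a graph whose components have fewer than $\Lambda^3$ vertices. Apply Lemma 4 to this graph and add the output to $S$.

Every vertex is now covered. Each addition to $S$ was an independent set of uncovered vertices, so $S$ is a 2-ruling set. The total number of rounds is $O(a+\log\log n)$. $\blacksquare$

## 7. Two remarks

**Unknown arboricity.** Run the algorithm with $a=a_0,2a_0,4a_0,\dots$, where $a_0=\lceil\log_2\log_2n\rceil$, each time on the subgraph induced by the vertices left uncovered by the previous run. In Lemma 4, let any unpeeled vertices sit out. Each run then takes $O(a)$ rounds and adds an independent set of uncovered vertices, even if $a<\alpha$. The first run with $a\ge\alpha$ covers everything with probability at least $1-n^{-c}$. So $O(\alpha+\log\log n)$ rounds suffice without knowledge of $\alpha$.

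**The degree drop of [BLMU26].** That paper derives its further results, for large arboricity and for massively parallel computation, from a constant-round reduction of the maximum degree from $\Delta$ to $\Delta^{3/4}$. The reduction assumes $\Delta\ge\max\{(82\alpha^4)^8,\log^8n\}$, and it is a special case of Lemma 2. Take $a=\alpha$, $D=\sqrt\Delta$, $K=27\ln n$ and $|U|=1$. Then

$$\Delta'\le81\alpha\ln n\cdot\sqrt\Delta\le\Delta^{3/4},$$

and the failure probability, summed over all vertices, is at most $n^{-3.5}$.
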